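\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\Sym{{\bf Sym}}
\def\SG{{\mathfrak S}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}

\title[The noncommutative cycle index of a random walk]
{The noncommutative cycle index of a random walk determines its steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The faces of the convex minorant of a random walk with atomless steps have the
same lengths, in law, as the cycles of a uniform permutation, whatever the
steps may be. Reading these lengths from left to right, we attach to the walk a
noncommutative cycle index, of which that of Novelli, Thibon and Toumazet is a
limiting case. We prove that this series determines the law of the steps up to
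an increasing affine map, as soon as this law has a finite mean, or an
exponential moment on one side. The same holds for L\'evy processes. As a
consequence, such a law is encoded by a sequence of Lie idempotents of the
descent algebras.
\end{abstract}

\maketitle

\section{Introduction}

Give a permutation the weight $p_{i_1}p_{i_2}\cdots p_{i_r}$ when its cycles
have lengths $i_1,\ldots,i_r$. The average weight on $\SG_n$ is the cycle index
$h_n$, and
\begin{equation}\label{eq:comm}
\sum_{n\ge0}h_n=\exp\sum_{k\ge1}\frac{p_k}{k}.
\end{equation}
To let the variables stop commuting, one needs a rule for ordering the cycles.
Novelli, Thibon and Toumazet \cite{NTT} sort them by their largest elements.
The average weight is then
\begin{equation}\label{eq:NTT}
\sum_{I\vDash n}\frac{Y^I}{i_1(i_1+i_2)\cdots(i_1+\cdots+i_r)},
\qquad Y^I=Y_{i_1}\cdots Y_{i_r},
\end{equation}
which for $Y_k=\Psi_k$ is the complete function $S_n$ of the algebra $\Sym$ of
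noncommutative symmetric functions \cite{NCSF1}.

Fluctuation theory supplies one such rule for each atomless probability law
$\mu$ on $\R$. Let $X,X_1,X_2,\ldots$ be independent with law $\mu$, and let
$W_k=X_1+\cdots+X_k$. The greatest convex minorant of the points $(k,W_k)$,
$0\le k\le n$, is a broken line, and the horizontal lengths of its faces, from
left to right, form a composition $C_n$ of $n$. By a theorem which goes back to
Sparre Andersen and Spitzer \cite{SA,Sp} (see \cite{Gol,AP,APRU}), the
underlying partition is distributed as the cycle type of a uniform element of
$\SG_n$. We shall therefore call $C_n$ the {\it ordered cycle type} of the
walk, and
\begin{equation}
Z_\mu=1+\sum_{n\ge1}Z_{\mu,n},\qquad
Z_{\mu,n}=\sum_{I\vDash n}\P(C_n=I)\,Y^I
\end{equation}
its {\it noncommutative cycle index}.

For example, $3!\,Z_{\mu,3}$ is equal to
\begin{align}
Y^{111}+\tfrac32Y^{12}+\tfrac32Y^{21}+2Y_3&\quad\text{for a symmetric law,}
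\label{eq:ex1}\\
Y^{111}+\tfrac53Y^{12}+\tfrac43Y^{21}+2Y_3&\quad\text{for the exponential law,}
\label{eq:ex2}
\end{align}
while \eqref{eq:NTT} gives $Y^{111}+2Y^{12}+Y^{21}+2Y_3$.

The commutative image of $Z_\mu$ is always \eqref{eq:comm}, and so says nothing
about $\mu$. The series $Z_\mu$ itself is unchanged when $X$ is replaced by
$cX+d$ with $c>0$. Our purpose is to show that nothing else is lost. Let us say
that the right (resp. left) tail of $\mu$ is {\it light} if
$\E e^{\theta X}<\infty$ for some $\theta>0$ (resp. $\theta<0$), and {\it
heavy} otherwise.

\begin{theorem}\label{thm:main}
Let $\mu$ and $\tilde\mu$ be atomless laws on $\R$. Assume that $\mu$ has a
finite mean, or that one of its tails is light. Then $Z_\mu=Z_{\tilde\mu}$ if
and only if $\tilde\mu$ is the image of $\mu$ by a map $x\mapsto cx+d$ with
$c>0$.
\end{theorem}

No density and no regularity of the tails are required, and no moment condition
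is imposed on $\tilde\mu$. All atomless laws carried by a half-line are
covered. We do not know whether the statement extends to all laws with two
heavy tails and no finite mean.

The law of $C_n$ was computed by Abramson and Pitman \cite{AP}, and Theorem
\ref{thm:main} solves the corresponding inverse problem. The closest earlier
result appears to be Kwa\'snicki's proof \cite{Kw} of a conjecture of Chaumont
and Doney: a walk which can take positive values is determined by the laws of
the $\max(W_k,0)$. These data involve the heights of the walk, whereas $Z_\mu$
records only the times at which the minorant bends. Other inverse problems,
concerning the numbers $\E|W_k|$ and the return probabilities, are studied in
\cite{BMS} and \cite{Lar}. A different way of attaching a grouplike series of
$\Sym$ to a walk, which originates in Ecalle's averages and uses the signs of
the $W_k$, is developed by Menous, Novelli and Thibon in \cite{MNT}.

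We first write $Z_\mu$ as a dendriform exponential, and deduce that it
determines the laws of all the averages $W_k/k$ up to one common change of
variable. The main task is then to show that this change of variable is affine.
This is done in two unrelated ways, according to the size of the tails.

\section{A dendriform exponential}

Let $F_k(a)=\P(W_k\le ka)$. These functions are continuous, since $\mu$ has no
atom. The following formula is known \cite{AP}; we recall its proof, which is
Spitzer's cyclic argument.

\begin{proposition}\label{prop:formula}
For a composition $I=(i_1,\ldots,i_r)$ of $n$,
\begin{equation}\label{eq:iter}
\P(C_n=I)=\frac1{i_1i_2\cdots i_r}
\int_{a_1<\cdots<a_r}dF_{i_1}(a_1)\cdots dF_{i_r}(a_r).
\end{equation}
\end{proposition}

\Proof
A nonzero linear form in the $X_j$ has no atom. Hence, almost surely, distinct
nonempty sets of steps have distinct averages. Cut $X_1,\ldots,X_n$ into
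consecutive blocks of lengths $i_1,\ldots,i_r$. Then $C_n=I$ if and only if the
averages of the blocks increase, and inside each block the walk stays strictly
above its chord. Exactly one cyclic shift of a block has the second property,
namely the one starting at the point where the difference between the walk and
the chord is minimal. These shifts preserve the law of the steps and the
averages of the blocks, whence the result.
\qed

\medskip
For example, $\P(C_3=(2,1))=\frac12\P(X_1+X_2<2X_3)$. For the exponential law,
this is $\frac12\E e^{-(X_1+X_2)/2}=\frac29$, in agreement with
\eqref{eq:ex2}.

The operations $(u\succ v)(a)=\int_{-\infty}^au\,dv$ and
$u\prec v=v\succ u$ define a dendriform structure on the continuous functions
of bounded variation vanishing at $-\infty$. Formula \eqref{eq:iter} says that
$Z_\mu$ is the value at $+\infty$ of the solution of
\begin{equation}
Z=1+Z\succ\sum_{k\ge1}F_k\frac{Y_k}{k},
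\end{equation}
an equation of the same form as that of \cite[Section 3]{NTT}.

Two special cases are worth noting. For the Cauchy law, all the $F_k$ are
equal, so that
\begin{equation}\label{eq:cauchy}
Z_\mu=\exp\sum_{k\ge1}\frac{Y_k}{k}.
\end{equation}
Next, take $X_j=e^{U_j/\varepsilon}$, with $U_j$ uniform on $[0,1]$. When
$\varepsilon\to0$, $\varepsilon\log(W_k/k)$ tends to $\max(U_1,\ldots,U_k)$.
The integral in \eqref{eq:iter} thus tends to the probability
$\prod_ji_j/(i_1+\cdots+i_j)$ that the maxima of the blocks increase, and
$Z_{\mu,n}$ tends to \eqref{eq:NTT}.

\section{A change of variable}

Denote by $J$ the interior of the convex hull of the support of $\mu$. The
objects attached to a second atomless law $\tilde\mu$ will carry a tilde. The
next statement is an elementary case of Chen's principle \cite{Chen} that
iterated integrals determine a path up to its parametrization.

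\begin{proposition}\label{prop:change}
We have $Z_\mu=Z_{\tilde\mu}$ if and only if there is an increasing
homeomorphism $f:J\to\tilde J$ such that
\begin{equation}\label{eq:f}
\P(W_k>ka)=\P(\tilde W_k>kf(a))\qquad\text{for all $k\ge1$ and $a\in J$.}
\end{equation}
\end{proposition}

\Proof
The condition is sufficient by \eqref{eq:iter}. For the converse, let
$H=\sum_k2^{-k}F_k$. Any open subinterval of $J$ contains an average of
finitely many points of the support of $\mu$, hence meets the support of some
$dF_k$. Thus $H$ is an increasing homeomorphism from $J$ onto $(0,1)$. The
function $\gamma_k=F_k\circ H^{-1}$ is bounded and continuous, and its moments
are
\begin{equation}
\int_0^1\gamma_k(t)t^m\,dt
=\sum_{k_1,\ldots,k_m,l\ge1}2^{-k_1-\cdots-k_m-l}
\int F_kF_{k_1}\cdots F_{k_m}\,dF_l.
\end{equation}
The last integral is the probability that, among $m+2$ independent variables
with distribution functions $F_k,F_{k_1},\ldots,F_{k_m},F_l$, the last one is
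the largest. It is a sum of $(m+1)!$ integrals of the form occurring in
\eqref{eq:iter}, and can be read from $Z_\mu$. Hence $Z_\mu=Z_{\tilde\mu}$
implies $\gamma_k=\tilde\gamma_k$ for all $k$, and
$f=\tilde H^{-1}\circ H$ satisfies \eqref{eq:f}.
\qed

\medskip
For $k=1$, \eqref{eq:f} says that $\tilde X$ has the law of $f(X)$. Note also
that \eqref{eq:f} is preserved when $X$, $\tilde X$, $f(a)$ are replaced by
$-X$, $-\tilde X$, $-f(-a)$, so that the two tails play the same role.

\begin{lemma}\label{lem:mean}
If \eqref{eq:f} holds and $\mu$ has a finite mean $m$, then $\tilde\mu$ has the
finite mean $f(m)$.
\end{lemma}

\Proof
By a theorem of Spitzer \cite{Sp}, a law has the finite mean $m$ if and only if
\begin{equation}
\sum_{k\ge1}\frac1k\,\P(|W_k/k-m|>\varepsilon)<\infty
\qquad\text{for all $\varepsilon>0$.}
\end{equation}
Now $m\in J$, $f$ is continuous at $m$, and $\tilde W_k/k$ has the law of
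$f(W_k/k)$. The condition is therefore satisfied by $\tilde\mu$ and $f(m)$.
\qed

\section{Light tails}

Let $K(\theta)=\log\E e^{\theta X}\in(-\infty,+\infty]$. We need two classical
results on large deviations. The first one is Cram\'er's theorem, which holds
without any moment assumption \cite{CP}: for all real $a$,
\begin{equation}\label{eq:cramer}
\lim_{k\to\infty}-\frac1k\log\P(W_k\ge ka)
=\Lambda(a):=\sup_{\theta\ge0}\,(\theta a-K(\theta)).
\end{equation}
The second one is due to Bahadur and Ranga Rao \cite{BR}. If $\mu$ is not a
lattice law, and if $K$ is finite in a neighbourhood of $\theta>0$, then
\begin{equation}\label{eq:BR}
\P(W_k\ge kK'(\theta))\sim\frac{e^{-kA(\theta)}}{\sqrt{2\pi kB(\theta)}}
\qquad(k\to\infty),
\end{equation}
where
\begin{equation}
A(\theta)=\theta K'(\theta)-K(\theta)=\Lambda(K'(\theta)),\qquad
B(\theta)=\theta^2K''(\theta)>0.
\end{equation}
Our laws are atomless, so that they are not lattice laws, and $\ge$ may be
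replaced by $>$. The point is that the exponent and the prefactor in
\eqref{eq:BR} together determine $\theta$ up to a constant factor, because
\begin{equation}\label{eq:AB}
A'(\theta)=B(\theta)/\theta.
\end{equation}

\begin{proposition}\label{prop:light}
If \eqref{eq:f} holds and one tail of $\mu$ is light, then $\tilde\mu$ is the
image of $\mu$ by an increasing affine map.
\end{proposition}

\Proof
We may assume that the right tail is light. For small $\theta>0$, the number
$a=K'(\theta)$ is the mean of a law equivalent to $\mu$, and so belongs to $J$.
By dominated convergence, $K(\theta)$ and
$\theta K'(\theta)=e^{-K(\theta)}\E(\theta Xe^{\theta X})$ tend to $0$ as
$\theta\downarrow0$. Hence $A(0^+)=0$, and $A(\theta)>0$ by \eqref{eq:AB}. From
\eqref{eq:f} and \eqref{eq:cramer}, we get
\begin{equation}\label{eq:rate}
\tilde\Lambda(f(a))=\Lambda(a)=A(\theta)>0.
\end{equation}
If the right tail of $\tilde\mu$ were heavy, $\tilde\Lambda$ would vanish
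identically. So it is light, $\tilde A(0^+)=0$, and for small $\theta$ we can
define a smooth function $\eta=\eta(\theta)>0$ by $\tilde A(\eta)=A(\theta)$.

The function $\tilde\Lambda$ is convex and nondecreasing, with infimum $0$, so
that it takes each finite positive value at most once. By \eqref{eq:rate}, this
forces $f(K'(\theta))=\tilde K'(\eta)$. We can now apply \eqref{eq:BR} to both
sides of \eqref{eq:f}, which gives $B(\theta)=\tilde B(\eta)$. Differentiating
$A(\theta)=\tilde A(\eta)$ by means of \eqref{eq:AB}, we find
$\eta'/\eta=1/\theta$, that is, $\eta=\theta/c$ for some constant $c>0$.

The function $D(\theta)=K(\theta)-\tilde K(\theta/c)$ then satisfies
$\theta D'-D=A(\theta)-\tilde A(\theta/c)=0$, so that $D(\theta)=d\theta$ for
some constant $d$. Thus $X$ and $\tilde X/c+d$ have the same finite Laplace
transform on an open interval, and hence the same law.
\qed

\section{Heavy tails}

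In this section, $X$ is integrable and $\E X=0$. We write $T(x)=\P(X>x)$, so
that $xT(x)\to0$ at infinity. When the right tail is heavy, $\Lambda$ vanishes
identically and the previous method gives nothing.

For a regularly varying tail, a large deviation is produced by a single step,
and $\P(W_k>ka)\sim kT(ka)$. This is false for general heavy tails. We shall
replace it by two lower bounds, valid for all large $k$, and by an upper bound,
valid along a subsequence.

\subsection{Two lower bounds}

The first bound is the usual one. The second one is proved by counting arcs on
a circle, in the manner of Katona \cite{Kat}.

\begin{lemma}\label{lem:lower}
Fix $0<x<y$ and $0<t<1$, and set $l=\lfloor tk\rfloor$. As $k\to\infty$,
\begin{align}
\P(W_k>kx)&\ge(1-o(1))\,k\,T(ky),\label{eq:low1}\\
\P(W_k>kx)&\ge(1-o(1))\,\frac kl\,\P(W_l>ky).\label{eq:low2}
\end{align}
\end{lemma}

\Proof
For $1\le j\le k$, consider the event that $X_j>ky$, while the other $k-1$
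steps are all at most $ky$ and have a sum greater than $-k(y-x)$. These events
are disjoint, they imply $W_k>kx$, and each of them has probability
$(1-o(1))T(ky)$. This proves \eqref{eq:low1}.

Now place $X_1,\ldots,X_k$ on a circle, and fix $\varepsilon>0$ such that
$\varepsilon<y-x$ and $2\varepsilon/(1-t)<x$. There are $k$ arcs made of $k-l$
consecutive steps. Let us say that such an arc is {\it quiet} if each of its
subarcs has a sum of absolute value at most $\varepsilon k$. By the strong law
of large numbers, this happens with probability $1-o(1)$. Let $E_j$ be the
event that the $j$th arc is quiet and that the $l$ remaining steps have a sum
greater than $ky$. By independence,
\begin{equation}
\P(E_j)=(1-o(1))\,\P(W_l>ky),
\end{equation}
and $E_j$ implies $W_k>kx$.

We claim that at most $l$ of the $E_j$ can occur together. Otherwise, fewer
than $k-l$ arcs fail to be quiet. Since each step lies in $k-l$ arcs, the quiet
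arcs cover the circle. A minimal subcover contains each step at most twice, and
so has at most $2k/(k-l)\le2/(1-t)$ members. Cutting the circle at their
starting points, we split it into subarcs of quiet arcs. Hence
$W_k\le2\varepsilon k/(1-t)<kx$, a contradiction. It follows that
$\sum_j\P(E_j)\le l\,\P(W_k>kx)$, which is \eqref{eq:low2}.
\qed

\subsection{An upper bound along a subsequence}

We start with a truncated exponential inequality of Fuk--Nagaev type \cite{FN}.
Let $M_k=\max(X_1,\ldots,X_k)$.

\begin{lemma}\label{lem:trunc}
Fix $a>0$. Let $\lambda>0$ and $y>0$ vary with $k$, in such a way that
$\lambda\to0$ and
\begin{equation}\label{eq:R}
R(\lambda,y):=\int_0^y(e^{\lambda x}-1)T(x)\,dx\longrightarrow0.
\end{equation}
Then $\P(W_k>ka,\ M_k\le y)\le\exp\big(-\lambda k(a-o(1))\big)$.
\end{lemma}

\Proof
Let $X^*=\min(X,y)$ and $\varphi(u)=e^u-1-u$. The probability is at most
$e^{-\lambda ka}(\E e^{\lambda X^*})^k$, and
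\begin{equation}
\E e^{\lambda X^*}
=1+\lambda\E X^*+\E\big(\varphi(\lambda X);X<0\big)+\lambda R(\lambda,y).
\end{equation}
We have $\E X^*\le0$. The third term is $o(\lambda)$ by dominated convergence,
since $0\le\varphi(u)\le|u|$ for $u<0$. Thus
$\E e^{\lambda X^*}\le1+o(\lambda)$.
\qed

\medskip
The next result is in the spirit of the theorem of Foss and Korshunov \cite{FK}
on the lower limit of $\P(W_2>x)/T(x)$, but here the number of steps grows
linearly with the level. The scales are selected by a variant of the classical
device of P\'olya peaks.

\begin{proposition}\label{prop:upper}
If the right tail of $X$ is heavy, then for all $0<c<a$,
\begin{equation}
\liminf_{k\to\infty}\frac{\P(W_k>ka)}{k\,T(kc)}<1.
\end{equation}
\end{proposition}

\Proof
After rescaling $X$, we may assume that $c=1$. Fix $r>1$ such that $r^2<a$. We
shall find real numbers $N\to\infty$ and a constant $\rho<1$ such that, for
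$k=\lfloor N\rfloor$,
\begin{equation}\label{eq:goal}
\P(W_k>ka)\le(\rho+o(1))\,kT(N).
\end{equation}
This is enough, as $0<T(N)\le T(k)$. Let $\kappa\in[1,\infty]$ be the supremum
of the exponents $p$ for which $\E\max(X,0)^p$ is finite.

\medskip
{\it First case: $\kappa<\infty$.} Choose $p>\kappa$, taking $p=3/2$ if
$\kappa=1$. The function $x^pT(x)$ is unbounded. There are therefore
arbitrarily large $N_0$ such that $x^pT(x)\le2N_0^pT(N_0)$ for all
$x\in[0,N_0]$. Let $N$ be the first term of the sequence
$N_0,rN_0,r^2N_0,\ldots$ for which
\begin{equation}\label{eq:drop1}
T(rN)\le r^{-1/2}T(N).
\end{equation}
It exists because $x^{1/2}T(x)\to0$. Along the sequence, up to $N$, the
function $x^pT(x)$ increases, and on an interval $[z,rz]$ it is at most $r^p$
times its value at $z$. Hence, with $L=\max(2,r^p)$,
\begin{equation}\label{eq:peak}
x^pT(x)\le L\,N^pT(N)\qquad(0\le x\le N).
\end{equation}
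Put $\omega=NT(N)$. Then $\omega\to0$, and taking $x=1$ in \eqref{eq:peak}, we
see that $N^{1-p}=O(\omega)$. Moreover, for some fixed $\beta>0$,
\begin{equation}\label{eq:beta}
\frac1N\int_0^NxT(x)\,dx=O(\omega^\beta).
\end{equation}
Indeed, if $\kappa=1$, \eqref{eq:peak} gives this with $\beta=1$. If
$\kappa>1$, we have $T(x)=O(x^{-1-s})$ for some $s\in(0,1)$. The left-hand side
is then $O(N^{-s})$, and we can take $\beta=s/(p-1)$.

Let $\delta=\min(1,\beta/4)$ and $\lambda=2N^{-1}\log(1/\omega)$. Then
$\lambda\to0$. Since $e^{\lambda x}-1\le\lambda x\,\omega^{-2\delta}$ for
$0\le x\le\delta N$, \eqref{eq:beta} gives
\begin{equation}
R(\lambda,\delta N)=O\big(\omega^{\beta-2\delta}\log(1/\omega)\big)
\longrightarrow0.
\end{equation}
By Lemma \ref{lem:trunc},
\begin{equation}
\P(W_k>ka,\ M_k\le\delta N)\le\omega^{2a-o(1)}=o(kT(N)).
\end{equation}
Next,
\begin{equation}
\P(W_k>ka,\ \delta N<M_k\le rN)\le kT(\delta N)\,\P(W_{k-1}>ka-rN).
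\end{equation}
This is also $o(kT(N))$: we have $T(\delta N)=O(T(N))$ by \eqref{eq:peak}, and
the last factor tends to $0$ by the law of large numbers, as $a>r$. Finally,
$\P(M_k>rN)\le r^{-1/2}kT(N)$ by \eqref{eq:drop1}. Adding up, we obtain
\eqref{eq:goal} with $\rho=r^{-1/2}$.

\medskip
{\it Second case: $\kappa=\infty$.} Write $T(x)=x^{-2}e^{-g(x)}$. Then
$g(x)/\log x\to\infty$, and we fix $x_0\ge1$ such that $g\ge1$ on
$[x_0,\infty)$. As the tail is heavy, $\liminf g(x)/x=0$. By nearly minimizing
$g(x)/x$ on larger and larger intervals starting at $x_0$, we find numbers
$N_0\to\infty$ such that $g(N_0)/N_0\to0$ and
\begin{equation}\label{eq:valley}
\frac{g(N_0)}{N_0}\le r\,\frac{g(x)}{x}\qquad(x_0\le x\le N_0).
\end{equation}
Let $N$ be the first term of the sequence $N_0,rN_0,r^2N_0,\ldots$ for which
\begin{equation}\label{eq:drop2}
T(rN)\le\tfrac12T(N).
\end{equation}
It exists because $T$ decreases faster than any power. Assume that $N_0$ is
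large. For a term $z<N$ of the sequence, we have
$g(rz)\le g(z)+\log2\le rg(z)$, so that $g(x)/x$ is nonincreasing along the
sequence, up to $N$. Also, for $N_0\le z\le x\le rz$,
\begin{equation}
g(x)\ge g(z)-2\log r\ge\frac{g(z)}r,\qquad\text{whence}\qquad
\frac{g(x)}{x}\ge\frac{g(z)}{r^2z}.
\end{equation}
Together with \eqref{eq:valley}, this shows that $\lambda=g(N)/(r^2N)$ tends to
$0$ and satisfies
\begin{equation}
\lambda x\le g(x)\qquad(x_0\le x\le rN).
\end{equation}
On this interval, the integrand of $R(\lambda,rN)$ is thus at most $x^{-2}$,
and $R(\lambda,rN)\to0$ by dominated convergence. Lemma \ref{lem:trunc} gives
\begin{equation}
\P(W_k>ka,\ M_k\le rN)\le\exp\big(-(a/r^2-o(1))\,g(N)\big)=o(T(N)),
\end{equation}
since $a>r^2$ and $g(N)/\log N\to\infty$. By \eqref{eq:drop2},
$\P(M_k>rN)\le\frac12kT(N)$, and \eqref{eq:goal} holds with $\rho=\frac12$.
\qed

\subsection{Linearity of the change of variable}

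\begin{proposition}\label{prop:heavy}
Assume that $\mu$ and $\tilde\mu$ have mean $0$ and heavy right tails, and that
\eqref{eq:f} holds. Then $f(a)/a$ is constant on $(0,\infty)$.
\end{proposition}

\Proof
Both $J$ and $\tilde J$ contain $[0,\infty)$, and $f(0)=0$ by Lemma
\ref{lem:mean}. Suppose that $f(a)/a\ne f(b)/b$ for some $0<a<b$. Exchanging
$\mu$ and $\tilde\mu$ if necessary, which replaces $f,a,b$ by
$f^{-1},f(a),f(b)$, we may assume that $f(a)/a<f(b)/b$. We can then choose
successively $t$, $y$ and $b'$ such that
\begin{equation}
\frac{f(a)}{f(b)}<t<\frac ab,\qquad f(a)<y<tf(b),\qquad b<b'<\frac at.
\end{equation}
Let $l=\lfloor tk\rfloor$, so that $ky\le lf(b)$ for large $k$. We pass to the
second walk by \eqref{eq:f}, shorten it by \eqref{eq:low2}, come back to the
first walk by \eqref{eq:f}, and apply \eqref{eq:low1}:
\begin{equation}
\begin{split}
\P(W_k>ka)&=\P(\tilde W_k>kf(a))\\
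&\ge(1-o(1))\,\frac kl\,\P(\tilde W_l>lf(b))\\
&=(1-o(1))\,\frac kl\,\P(W_l>lb)\\
&\ge(1-o(1))\,k\,T(lb')\ \ge\ (1-o(1))\,k\,T(ktb').
\end{split}
\end{equation}
Since $tb'<a$, this contradicts Proposition \ref{prop:upper}.
\qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:main} -- }
An increasing affine transformation of the steps does not change $C_n$.
Conversely, assume that $Z_\mu=Z_{\tilde\mu}$, and let $f$ be given by
Proposition \ref{prop:change}. If one of the four tails of $\mu$ and
$\tilde\mu$ is light, Proposition \ref{prop:light} applies, possibly after
exchanging the two laws.

Otherwise, $J=\tilde J=\R$ and $\mu$ has a finite mean. So has $\tilde\mu$, by
Lemma \ref{lem:mean}, and after a translation both means are $0$. Proposition
\ref{prop:heavy}, applied to each tail, shows that $f(a)=c_+a$ for $a\ge0$ and
$f(a)=c_-a$ for $a\le0$, with $c_\pm>0$. As $\tilde X$ has the law of $f(X)$,
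\begin{equation}
0=\E f(X)=(c_+-c_-)\,\E\max(X,0).
\end{equation}
Hence $c_+=c_-$, and $\tilde X$ has the law of $c_+X$.
\qed

\medskip
The hypothesis of the theorem is not a necessary condition. For example, if
$Z_{\tilde\mu}$ is the series \eqref{eq:cauchy}, Proposition \ref{prop:change}
shows that all the $\tilde F_k$ are equal. Then $\tilde\mu$ is strictly stable
of index $1$, that is, a Cauchy law.

\section{Some consequences}

Let us call {\it admissible} an atomless law which has a finite mean or a light
tail.

\subsection{Lie idempotents}

Set $Y_k=\Psi_k$, so that $Z_\mu$ lies in the completion of $\Sym$. Recall from
\cite{NCSF1,NCSF2} that an element of $\Sym_n$ corresponds to a Lie idempotent
of the descent algebra of $\SG_n$ if and only if it is primitive and has
commutative image $p_n/n$. Let $\pi_n(\mu)$ be the component of degree $n$ of
$\log Z_\mu$.

\begin{corollary}
For any atomless law $\mu$, the $\pi_n(\mu)$ are Lie idempotents. Two admissible
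laws give the same sequence of idempotents if and only if they differ by an
increasing affine map.
\end{corollary}

\Proof
The iterated integrals \eqref{eq:iter} multiply by shuffling, and the $\Psi_k$
are primitive. Hence $Z_\mu$ is grouplike and its logarithm is primitive. The
commutative image of this logarithm is $\sum_kp_k/k$ by \eqref{eq:comm}. The
second assertion is Theorem \ref{thm:main}.
\qed

\medskip
For example, the Cauchy law gives the Dynkin idempotents $\Psi_n/n$, and the
limit \eqref{eq:NTT} gives those of Solomon.

\subsection{Mirror images}

\begin{corollary}
An admissible law is symmetric about some point if and only if, for every $n$,
the composition $C_n$ has the same law as its mirror image.
\end{corollary}

\Proof
By \eqref{eq:iter}, replacing $X$ by $-X$ reverses the compositions. By Theorem
\ref{thm:main}, the condition thus means that $-X$ has the law of $cX+d$ for
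some $c>0$. Comparing the laws of $|X_1-X_2|$ for these two variables, we get
$c=1$.
\qed

\subsection{L\'evy processes}

Let $(\xi_t)$ be a L\'evy process such that $\xi_t$ has no atom for $t>0$, and
let $\tau$ be an independent exponential time of mean $1$. Pitman and Uribe
Bravo \cite{PU} have shown that the convex minorant of $\xi$ on $[0,\tau]$ is
piecewise linear, and that the pairs (length, slope) of its faces form a
Poisson process of intensity
\begin{equation}\label{eq:PU}
e^{-t}\,\frac{dt}{t}\,\P(\xi_t/t\in da).
\end{equation}
Let $\mathcal V$ be the complement in $[0,\tau]$ of the open time intervals
occupied by the faces.

\begin{corollary}
If the law of $\xi_1$ is admissible, the law of the random set $\mathcal V$
determines the process, among L\'evy processes with atomless marginals, up to
the transformations $\xi_t\mapsto c\,\xi_t+d\,t$ with $c>0$.
\end{corollary}

\Proof
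The gaps of $\mathcal V$ give the lengths of the faces, in increasing order of
the slopes. By \eqref{eq:PU}, the expected number of $r$-tuples of gaps, listed
from left to right, with lengths in $dt_1,\ldots,dt_r$, is
\begin{equation}
\P\Big(\frac{\xi^{(1)}_{t_1}}{t_1}<\cdots<\frac{\xi^{(r)}_{t_r}}{t_r}\Big)
\prod_{j=1}^re^{-t_j}\frac{dt_j}{t_j},
\end{equation}
where the $\xi^{(j)}$ are independent copies of $\xi$. The probability in this
formula is a continuous function of the $t_j>0$, since $\xi$ is continuous in
probability and ties have probability $0$. It is therefore determined by the
law of $\mathcal V$, in particular when the $t_j$ are integers. By
\eqref{eq:iter}, we recover $Z_\mu$ for the law $\mu$ of $\xi_1$, and Theorem
\ref{thm:main} applies.
\qed

\begin{thebibliography}{99}

\bibitem{AP} J. Abramson and J. Pitman,
{\it Concave majorants of random walks and related Poisson processes},
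Combin. Probab. Comput. {\bf 20} (2011), 651--682.

\bibitem{APRU} J. Abramson, J. Pitman, N. Ross and G. Uribe Bravo,
{\it Convex minorants of random walks and L\'evy processes},
Electron. Commun. Probab. {\bf 16} (2011), 423--434.

\bibitem{BR} R. R. Bahadur and R. Ranga Rao,
{\it On deviations of the sample mean},
Ann. Math. Statist. {\bf 31} (1960), 1015--1027.

\bibitem{BMS} M. Sh. Braverman, C. L. Mallows and L. A. Shepp,
{\it Characterization of probability law by absolute moments of its partial
sums}, Teor. Veroyatnost. i Primenen. {\bf 40} (1995), 270--285.

\bibitem{CP} R. Cerf and P. Petit,
{\it A short proof of Cram\'er's theorem in $\R$},
Amer. Math. Monthly {\bf 118} (2011), 925--931.

\bibitem{Chen} K.-T. Chen,
{\it Integration of paths -- a faithful representation of paths by
noncommutative formal power series},
Trans. Amer. Math. Soc. {\bf 89} (1958), 395--407.

\bibitem{FK} S. Foss and D. Korshunov,
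{\it Lower limits and equivalences for convolution tails},
Ann. Probab. {\bf 35} (2007), 366--383.

\bibitem{FN} D. Kh. Fuk and S. V. Nagaev,
{\it Probability inequalities for sums of independent random variables},
Theory Probab. Appl. {\bf 16} (1971), 643--660.

\bibitem{NCSF1} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh
and J.-Y. Thibon, {\it Noncommutative symmetric functions},
Adv. Math. {\bf 112} (1995), 218--348.

\bibitem{Gol} C. M. Goldie,
{\it Records, permutations and greatest convex minorants},
Math. Proc. Cambridge Philos. Soc. {\bf 106} (1989), 169--177.

\bibitem{Kat} G. O. H. Katona,
{\it A simple proof of the Erd\H os--Chao Ko--Rado theorem},
J. Combin. Theory Ser. B {\bf 13} (1972), 183--184.

\bibitem{NCSF2} D. Krob, B. Leclerc and J.-Y. Thibon,
{\it Noncommutative symmetric functions II: Transformations of alphabets},
Internat. J. Algebra Comput. {\bf 7} (1997), 181--264.

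\bibitem{Kw} M. Kwa\'snicki,
{\it Random walks are determined by their trace on the positive half-line},
arXiv:1902.08481.

\bibitem{Lar} M. J. Larsen,
{\it Can one hear the shape of a random walk?}, arXiv:2412.19762.

\bibitem{MNT} F. Menous, J.-C. Novelli and J.-Y. Thibon,
{\it Mould calculus, polyhedral cones, and characters of combinatorial Hopf
algebras}, arXiv:1109.1634.

\bibitem{NTT} J.-C. Novelli, J.-Y. Thibon and F. Toumazet,
{\it A noncommutative cycle index and new bases of quasi-symmetric functions
and noncommutative symmetric functions}, arXiv preprint, 2018.

\bibitem{PU} J. Pitman and G. Uribe Bravo,
{\it The convex minorant of a L\'evy process},
Ann. Probab. {\bf 40} (2012), 1636--1674.

\bibitem{SA} E. Sparre Andersen,
{\it On the fluctuations of sums of random variables II},
Math. Scand. {\bf 2} (1954), 195--223.

\bibitem{Sp} F. Spitzer,
{\it A combinatorial lemma and its application to probability theory},
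Trans. Amer. Math. Soc. {\bf 82} (1956), 323--339.

\end{thebibliography}

\end{document}
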